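\documentclass[12pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\title[Fedder-type criteria for normal pairs]{Fedder-type criteria for quasi-$F^e$-splitting and quasi-$F$-regularity of normal pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cond}[1]{\textup{(#1)}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sht}{ht}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
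\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corollaryA}[theoremA]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We prove Fedder-type criteria for quasi-$F^e$-splitting and quasi-$F$-regularity of an arbitrary $F$-finite normal local ring with a boundary divisor. They extend Yoshikawa's criteria for hypersurfaces and need no Cohen--Macaulay or $\Q$-Gorenstein hypothesis. For Gorenstein rings, one test controls all powers of Frobenius: an $n$-quasi-$F^n$-split ring is $(2n-1)$-quasi-$F^e$-split for every $e$, and the bound $2n-1$ is optimal in every characteristic. We also show that the quasi-$F^e$-split height of a quasi-$F$-split Gorenstein ring is eventually a linear function of $e$.
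\end{abstract}

\maketitle

\section{Introduction}

Fedder's criterion \cite{Fed83} decides whether a quotient $R/I$ of a regular local ring is $F$-pure. The ideal $I$ is arbitrary, and a single computation settles the splitting of every power of Frobenius. For Yobuko's quasi-$F$-splitting \cite{Yob19}, criteria of this type are due to Kawakami, Takamatsu and Yoshikawa \cite{KTY22,KTY25}. For quasi-$F^e$-splitting and quasi-$F$-regularity, defined in \cite{TWY24} and developed in \cite{KTT24}, Yoshikawa \cite{Yos25} proved criteria for hypersurfaces, and a criterion for the quasi-$F^e$-splitting of pairs on a regular ring.

The purpose of this paper is to remove the hypersurface assumption and to control the dependence on $e$. Let $S$ be an $F$-finite Noetherian local $\F_p$-algebra and $X:=\Spec S$. We always work in one of two cases.
\begin{itemize}
\item[(N)] $S$ is normal, $\Delta$ is an effective $\R$-divisor with $\lfloor\Delta\rfloor=0$, and $D:=K_X+\Delta$.
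\item[(G)] $S$ is Gorenstein, possibly not normal, and $\Delta=K_X=D=0$.
\end{itemize}
In both cases $S(D)\simeq\omega_S$.

\begin{definition}[cf.~\cite{TWY24}, {\cite[Definitions~2.1 and~6.1]{Yos25}}]\label{def:main}
Let $n,e\geq1$.
\begin{enumerate}
\item The pair $(X,\Delta)$ is \emph{$n$-quasi-$F^e$-split} if there is a $W_n(S)$-linear map
\[
\psi\colon F^e_*W_nS(p^eD)\to W_n\omega_S
\]
such that $\psi\circ F^e$ is the composite $\rho\colon W_nS(D)\to S(D)\simeq\omega_S\hookrightarrow W_n\omega_S$.
\item In case (N), the pair is \emph{$n$-quasi-$F$-regular} if for every effective divisor $E$ there is a rational number $\epsilon>0$ such that $(X,\Delta+\epsilon E)$ is $n$-quasi-$F^e$-split for all $e$.
\item For $\Delta=0$, the least $n$ in (1) and in (2) is denoted by $\sht^e(S)$ and $\sht^{\mathrm{reg}}(S)$, respectively; it is $\infty$ if there is none. We put $\sht:=\sht^1$ and $\sht^\infty:=\sup_e\sht^e$.
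\end{enumerate}
\end{definition}

The criteria use the following data. Write $S=R/I$ and $R=A/pA$, where $A$ and $R$ are regular local rings, $A$ is $p$-torsion free, and $A$ has a finite Frobenius lift $\phi$. Let $u$ generate $\Hom_A(\phi_*A,A)$ over $\phi_*A$. The basic example is $A=W(\Bbbk)[[x_1,\ldots,x_N]]$ with $\Bbbk$ perfect and $\phi(x_i)=x_i^p$.

Choose $f_1,\ldots,f_l\in A$ lifting a maximal regular sequence in $I$, so that
\[
\omega_S\simeq\bigl((f_1,\ldots,f_l)R:I\bigr)/(f_1,\ldots,f_l)R.
\]
In case (G), let $b\in A$ represent a generator of $\omega_S$. In case (N), let $b$ represent any nonzero element of $\omega_S$, and take its divisor of zeros as $K_X$. Given $n$, we set
\[
q:=p^{n-1},\qquad f:=f_1\cdots f_l,\qquad B:=A/(p^n,f_1^q,\ldots,f_l^q),\qquad U(a):=u(f^{q(p-1)}a).
\]
The operator $U$ acts on $B$ and on its total ring of fractions $\cB$. Let $\cI\subseteq A$ be a finite set lifting generators of $I$. In case (N), the fraction field of $S$ is a quotient of $\cB$. We let $\cD_m\subseteq\cB$ be a finite set whose image lies in $S(p^mD)$ and generates it at every point of codimension one. For $\Delta=0$, one can take the $p^m$-th powers of lifts of generators of $S(K_X)$.

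\begin{theoremA}[Theorem~\ref{thm:fedder}]\label{A}
In case \cond{N} or \cond{G}, the pair $(X,\Delta)$ is $n$-quasi-$F^e$-split if and only if some $g\in B$ has the following properties, the last of which is omitted in case \cond{G}:
\begin{itemize}
\item[\cond{E1}] $U^{e+r-1}(g)\in p^rB$ for $1\leq r\leq n-1$;
\item[\cond{E2}] $U^r(a^{p^r}g)\in p^{r+1}B$ for $0\leq r\leq n-1$ and $a\in\cI$;
\item[\cond{E3}] $U^{e+n-1}(g)=p^{n-1}f^{q-1}b$;
\item[\cond{E4}] $p^{n-1-r}U^r(a^{p^r}g)\in B$ for $0\leq r\leq n-1$ and $a\in\cD_{e+n-1-r}$.
\end{itemize}
\end{theoremA}

\noindent
These are finitely many linear conditions on an element of $\phi^{e+n-1}_*B$. The rings and pairs treated in \cite[Theorems~A and~6.9]{Yos25} have $l=1$, $\Delta=0$ and $l=0$, respectively.

The sequence of ideals in \cite[Corollary~B]{Yos25} gives a necessary condition for a hypersurface to be $n$-quasi-$F^e$-split. For every complete intersection we obtain a sequence that gives an equivalence.

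\begin{corollaryA}\label{B}
Assume that $I=(f_1,\ldots,f_l)R$. Define ideals of $B$ by
\[
J_1:=U^e(f^{q-1}B),\qquad J_{k+1}:=J_1+U(J_k:_Bp).
\]
Then $S$ is $n$-quasi-$F^e$-split if and only if $f^{q-1}\in J_n+pB$.
\end{corollaryA}

The criterion for quasi-$F$-regular hypersurfaces \cite[Theorem~C]{Yos25} rests on the test elements of \cite{KTT24}, which are constructed when $K_X+\Delta$ is $\Q$-Cartier (see \cite[Theorem~F]{KTT24}). We construct test elements without this assumption, and deduce the following criterion.

\begin{theoremA}\label{C}
In case \cond{N}, choose a nonzero element $t$ of the test ideal $\tau(S)$ with $\Div(t)\geq K_X+\lceil\Delta\rceil$. Let $c\in A$ lift a nonzero multiple of $t^{12n}$. Then $(X,\Delta)$ is $n$-quasi-$F$-regular if and only if, for some $e\geq1$, there is $g\in B$ satisfying \cond{E2} and \cond{E4} such that $c^qg$ satisfies \cond{E1} and \cond{E3}.
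\end{theoremA}

We turn to the dependence on $e$. Tanaka, Witaszek and Yobuko \cite[Section~1]{TWY24} pose the problem of finding all $(n,e)$ for which a given variety is $n$-quasi-$F^e$-split, and solve it for Calabi--Yau varieties. For a quasi-$F$-split normal Gorenstein ring, $\sht^e$ grows at most linearly by \cite[Theorem~H and the remark after it]{KTT24}. For rational double points, Takamatsu and Yoshikawa \cite{TY26} found that $\sht^e$ can stay constant for a while and then rise by one. We show that the case $e=n$ of Theorem~\ref{A} bounds the whole sequence.

\begin{theoremA}[Theorems~\ref{thm:uniform} and~\ref{thm:example}]\label{D}
\leavevmode
\begin{enumerate}
\item If $S$ is Gorenstein and $n$-quasi-$F^n$-split, then
\[
\sht^\infty(S)\leq n+\sht(S)-1\leq2n-1.
\]
\item For every prime $p$ and all integers $e_0\geq n\geq2$, there is a normal hypersurface singularity $S$ with $\sht^e(S)=n$ for $e\leq e_0$ and $\sht^e(S)=2n-1$ for $e>e_0$.
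\end{enumerate}
\end{theoremA}

\noindent
For $n=1$, part (1) is the familiar fact that a splitting of $F$ gives a splitting of every $F^e$. By (2), the bound $2n-1$ cannot be lowered, even by testing a larger fixed power of Frobenius. A smaller power does not suffice, since there are hypersurfaces with $\sht^e=e+1$ for all $e$ (Theorem~\ref{thm:example}). The next theorem also covers unbounded heights.

\begin{theoremA}\label{E}
If $S$ is Gorenstein and $\sht(S)<\infty$, then there are integers $0\leq\mu<\sht(S)$ and $\nu\geq1$ such that $\sht^e(S)=\mu e+\nu$ for all $e\gg0$.
\end{theoremA}

As an application, for isolated Gorenstein singularities that are not $F$-pure, quasi-$F$-regularity can be detected without a test element.

\begin{corollaryA}\label{F}
Assume that $S$ is normal, Gorenstein and not $F$-pure, and that its punctured spectrum is strongly $F$-regular. Then the following are equivalent:
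\begin{enumerate}
\item $S$ is quasi-$F$-regular;
\item $\sht^\infty(S)<\infty$;
\item $S$ is $n$-quasi-$F^n$-split for some $n$.
\end{enumerate}
If the residue field is perfect, then $\sht^{\mathrm{reg}}(S)=\sht^\infty(S)$.
\end{corollaryA}

\noindent
For normal rings, this answers the first part of \cite[Question~1.2]{TY26}, and the second part when the residue field is perfect. Rational double points and graded rings were settled in \cite[Theorems~A and~B]{TY26}. We do not know whether Theorems~\ref{D}(1) and~\ref{E} hold for all normal rings; Remark~\ref{rem:graded} gives a partial extension.

Two techniques are taken from earlier work. The description of Witt dualizing modules by a Frobenius lift and the ghost map is due to \cite{Yos25}. The induction on the length of Witt vectors that replaces a multiplier by its square comes from \cite{KTT24}.

\section{Preliminary}

\subsection{Notation}
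The notation of the introduction is kept throughout, together with the following.
\begin{enumerate}
\item We write $F$, $V$, $\Res$ and $[\,\cdot\,]$ for the Frobenius, Verschiebung, restriction and Teichm\"uller maps of Witt vectors, and $W_n(I):=\Ker(W_n(R)\to W_n(S))$.
\item Let $S$ be normal, with fraction field $K(S)$, and let $G$ be an $\R$-divisor. Then $S(G):=\Gamma(X,\mathcal O_X(\lfloor G\rfloor))$, and $W_nS(G)\subseteq W_n(K(S))$ is the $W_n(S)$-module of vectors $(a_i)$ with $a_i\in S(p^iG)$. In case (G), we read $W_nS(0)$ as $W_n(S)$.
\item Every $S$ has a presentation as in the introduction: see \cite[Remark~13.6]{Gab04} for $R$, and \cite[Notation~5.1]{Yos25} for $(A,\phi)$. The $A$-module $\phi_*A$ is free, and $\Hom_A(\phi_*A,A)$ is free of rank one over $\phi_*A$. We omit $\phi_*$ and $F_*$ in front of elements.
\item Let $s\colon A\to W(A)\to W(R)$ be the ring homomorphism given by the ghost components $(x,\phi(x),\phi^2(x),\ldots)$. It satisfies $F\circ s=s\circ\phi$ and makes $W_n(R)$ and $W_n(S)$ finite $A$-algebras.
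\item For $0\leq r<n$, the $r$-th ghost component induces a ring homomorphism
\[
\varphi_r\colon W_n(R)\to A/p^{r+1},\qquad(a_i)\mapsto\sum_{i\leq r}p^i\widetilde a_i^{\,p^{r-i}},
\]
where the $\widetilde a_i\in A$ are arbitrary lifts \cite[Proposition~3.5]{Yos25}. We have $\varphi_r\circ s=\phi^r$, $\varphi_r\circ V=p\varphi_{r-1}$ and $\varphi_r\circ F=\phi\circ\varphi_r$.
\end{enumerate}

\subsection{Operators on Witt dualizing modules}
For a finite $W_k(S)$-module $Z$, we put $Z^*:=\Ext_A^{l+1}(Z,A)$. The lower Ext modules vanish. By duality for finite maps, $M_k:=W_k(S)^*$ is the dualizing module $W_k\omega_S$, and $Z^*=\Hom_{W_k(S)}(Z,M_k)$. The generator $u$ gives natural isomorphisms
\[
\Ext^i_A(F_*Z,A)\simeq F_*\Ext^i_A(Z,A).
\]
The duals of the restriction maps are inclusions $0=M_0\subseteq M_1\subseteq M_2\subseteq\cdots$. On $M:=\bigcup_kM_k$, let $C$ be the dual of $F$ and $P$ the dual of $V$. Thus $CM_k\subseteq M_k$ and $PM_{k+1}\subseteq M_k$.

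We regard $b$ as an element of $M_1=\omega_S$. Different identifications of $\omega_S$ change $b$ by a unit, which affects none of the statements below.

\begin{lemma}\label{lem:CP}
\leavevmode
\begin{enumerate}
\item We have $M_k=\Ker(P^k)$ and $CP=PC=p$. For $\alpha\in W(S)$ and $w\in M$,
\[
\alpha\,Cw=C(F(\alpha)w),\qquad P(\alpha w)=F(\alpha)Pw.
\]
\item The cokernel of $P\colon M_{k+1}\to F_*M_k$ embeds in $\Ext_A^{l+2}(S,A)$. In particular, $PM_{k+1}=M_k$ if $S$ is Cohen--Macaulay.
\end{enumerate}
\end{lemma}

\begin{proof}
Dualize the exact sequences
\[
0\to F^k_*W_m(S)\xrightarrow{V^k}W_{m+k}(S)\to W_k(S)\to0
\]
and the relations $FV=VF=p$. The two formulas say that $C\colon F_*M\to M$ and $P\colon M\to F_*M$ are linear.
\end{proof}

In case (N), the operators $C$ and $P$ extend to the stalk of $M$ at the generic point of $X$. We identify $M_k(G):=W_kS(G)^*$ with the set of $w$ in the generic stalk of $M_k$ such that $W_kS(G)w\subseteq M_k$. This module decreases as $G$ increases. For $x\in K(S)^\times$ we have
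\begin{equation}\label{eq:twist}
\begin{gathered}
M_1(G)=S(K_X-\lfloor G\rfloor)\,b,\qquad [x]M_k(G)=M_k(G+\Div x),\\
CM_k(pG)\subseteq M_k(G).
\end{gathered}
\end{equation}
Dualizing $0\to F^k_*S(p^kG)\to W_{k+1}S(G)\to W_kS(G)\to0$ gives the exact sequence
\begin{equation}\label{eq:symbol}
0\to M_k(G)\to M_{k+1}(G)\xrightarrow{P^k}M_1(p^kG).
\end{equation}
Finally, in both cases Definition~\ref{def:main} reads
\begin{equation}\label{eq:def}
(X,\Delta)\text{ is $n$-quasi-$F^e$-split}\iff b\in C^eM_n(p^eD),
\end{equation}
where $M_n(0)=M_n$.

\section{Ghost components over a complete intersection}

We do not assume that $S$ lifts modulo $p^n$. Instead we use the ring $B$, which is flat over $\Z/p^n$, has a Frobenius lift, and maps finitely to $W_n(S)$.

\begin{lemma}\label{lem:B}
\leavevmode
\begin{enumerate}
\item The maps $\phi$ and $U$ act on $B$ and on $\cB$. For every $B$-module $Z$ and $i\geq0$, the map
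\[
\Hom_B(Z,B)\to\Hom_B(\phi^i_*Z,B),\qquad w\mapsto U^i\circ w,
\]
is bijective.
\item Let $B_0$ be $0$ or $B$. If $y\in\cB$ and $U^i(yB)\subseteq B_0$, then $y\in B_0$.
\item The map $s$ makes $W_n(S)$ a finite $B$-algebra, and $W_n\omega_S\simeq\Hom_B(W_n(S),B)$. Multiplication by $p^{n-1}f^{q-1}$ identifies $\omega_S$ with $\Hom_B(S,B)\subseteq B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $\mathfrak b:=(p^n,f_1^q,\ldots,f_l^q)$. Since $\phi(f_j)^q\equiv f_j^{pq}\pmod{p^n}$, we have
\[
\phi(\mathfrak b)A=(p^n,f_1^{pq},\ldots,f_l^{pq})\subseteq\mathfrak b.
\]
We now argue as in \cite{Fed83}. The $A$-linear maps $\phi_*A\to B$ are the maps $a\mapsto u(ya)$ with $y\in A/\phi(\mathfrak b)A$. Such a map kills $\mathfrak b$ exactly when $y\mathfrak b=0$. Since $p,f_1,\ldots,f_l$ is a regular sequence, the annihilator of $\mathfrak b$ in $A/\phi(\mathfrak b)A$ is the free $B$-module generated by $f^{q(p-1)}$. This proves the bijectivity for $Z=B$ and $i=1$. The general case follows by adjunction and induction on $i$.

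For $a\in B$, the element $\phi(a)-a^p$ is nilpotent. So inverting a nonzerodivisor $a$ is the same as inverting $\phi(a)$, and both maps extend to $\cB$.

(2) For $B_0=0$, multiply $y$ by a denominator and apply (1). For $B_0=B$, part (1) gives $y'\in B$ with $U^i((y-y')B)=0$, so $y=y'$.

(3) The image of $f_j$ in $W_n(S)$ lies in the image of $V$, an ideal whose $n$-th power is zero. As $q\geq n$, the ideal $\mathfrak b$ maps to zero. The ring $B$ is Gorenstein of dimension $\dim S$, which gives the description of $W_n\omega_S$. Multiplication by $p^{n-1}f^{q-1}$ identifies $A/(p,f_1,\ldots,f_l)$ with the annihilator of $(p,f_1,\ldots,f_l)$ in $B$. Taking the annihilator of $I$ on both sides gives the last assertion.
\end{proof}

\begin{notation}
For $g\in B$ and $0\leq r<n$, define the $A$-linear map
\[
\lambda_r(g)\colon W_n(R)\to B,\qquad\alpha\mapsto p^{n-1-r}U^r(g\,\varphi_r(\alpha)),
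\]
and put $\lambda:=\lambda_{n-1}$. Let $A'$ be the localization of $A$ at the elements that are nonzerodivisors in $B$, and let $R':=A'/p$. The localization of $\lambda_r(g)$ is a map $W_n(R')\to\cB$ given by the same formula, and we denote it by the same symbol.
\end{notation}

For $a\in A'$, $x\in A$ and $i\leq r$, we have $\varphi_r(V^i([a]s(x)))=p^ia^{p^{r-i}}\phi^{r-i}(x)$. Hence
\begin{equation}\label{eq:value}
\lambda_r(g)\bigl(V^i([a]s(x))\bigr)=U^i\bigl(x\cdot p^{n-1-r+i}\,U^{r-i}(a^{p^{r-i}}g)\bigr).
\end{equation}
The left-hand side is zero for $i>r$. Similarly, for $c\in A$ and $\alpha\in W_n(R)$,
\begin{equation}\label{eq:frob}
U^e\bigl(\lambda_r(g)([c]F^e\alpha)\bigr)=\lambda_r\bigl(U^e(c^{p^r}g)\bigr)(\alpha).
\end{equation}
Combining \eqref{eq:value} with Lemma~\ref{lem:B}(2), we obtain the following.

\begin{lemma}\label{lem:test}
Let $B_0$ be $0$ or $B$, let $a\in A'$, and let $i+r=n-1$ with $i,r\geq0$. Then $\lambda(g)$ sends $V^i([a]s(x))$ into $B_0$ for all $x\in A$ if and only if $p^iU^r(a^{p^r}g)\in B_0$.\qed
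\end{lemma}

\begin{proposition}\label{prop:surj}
Every $B$-linear map $W_n(S)\to B$ is induced by $\lambda(g)$ for some $g\in B$.
\end{proposition}

\begin{proof}
The map $\varphi_{n-1}\colon W_n(R)\to A/p^n$ sends the $V$-adic filtration into the $p$-adic filtration. On the $i$-th graded pieces it is the Frobenius map $F^i_*R\to F^{n-1}_*R$, which is injective with $R$-free cokernel because $R$ is regular. So $\varphi_{n-1}$ is injective, and its cokernel is a $W_n(R)$-module with a finite filtration by free $R$-modules.

The Koszul complex of $[f_1],\ldots,[f_l]$ on this cokernel therefore has no higher homology. As $\varphi_{n-1}([f_j])=f_j^q$, we obtain an exact sequence of $B$-modules
\[
0\to W_n(R)/([f_1],\ldots,[f_l])\xrightarrow{\varphi_{n-1}}\phi^{n-1}_*B\to Z\to0,
\]
where $Z$ has a finite filtration by free $R/(f_1,\ldots,f_l)$-modules. These are maximal Cohen--Macaulay over the Gorenstein ring $B$, so $\Ext^1_B(Z,B)=0$.

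The module on the left surjects onto $W_n(S)$. Hence any map $W_n(S)\to B$ pulls back to it and then extends to $\phi_*^{n-1}B$. By Lemma~\ref{lem:B}(1), the extension has the form $y\mapsto U^{n-1}(gy)$.
\end{proof}

\section{Fedder-type criterion for quasi-$F^e$-splitting}

We allow a multiplier $c$, which is needed in the next section. By \eqref{eq:def}, the case $c=1$ is Theorem~\ref{A}.

\begin{theorem}\label{thm:fedder}
Let $n,e\geq1$ and $c\in A$. Then $b\in C^e([c]M_n(p^eD))$ if and only if there is $g\in B$ satisfying \cond{E2}, and \cond{E4} in case \cond{N}, such that $c^qg$ satisfies \cond{E1} and \cond{E3}.
\end{theorem}

\begin{proof}
Put $Z:=W_nS(p^eD)$. Since $D\geq0$, it contains $W_n(S)$, and the two modules have the same localization over $\cB$. The same holds for $W_nS(D)$.

The condition $b\in C^e([c]M_n(p^eD))$ says that some $\psi\colon F^e_*Z\to W_n\omega_S$ satisfies $\psi([c]F^e\alpha)=\rho(\alpha)$ on $W_nS(D)$. By Lemma~\ref{lem:B}(1) and (3), this is equivalent to the existence of a $B$-linear map $w\colon Z\to B$ with
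\begin{equation}\label{eq:want}
U^e\bigl(w([c]F^e\alpha)\bigr)=p^{n-1}f^{q-1}b\,\alpha_0\qquad\text{for all }\alpha=(\alpha_i)\in W_n(S).
\end{equation}
It is enough to test on $W_n(S)$, because a $B$-linear map to $B$ is determined by its localization over $\cB$. By Proposition~\ref{prop:surj}, every $w$ is induced by some $\lambda(g)$. We translate the requirements on $\lambda(g)$ one at a time. Since $B$ is flat over $\Z/p^n$, an element of $B$ is killed by $p^i$ if and only if it lies in $p^{n-i}B$.

First, $\lambda(g)$ must kill $W_n(I)$. The $V$-adic filtration shows that $W_n(I)$ is generated as a group by the elements $V^i([a]s(x))$ with $a\in\cI$, $x\in A$ and $0\leq i<n$. By Lemma~\ref{lem:test} with $B_0=0$, this requirement is \cond{E2}.

Second, in case (N), the resulting map $W_n(K(S))\to\cB$ must send $Z$ into $B$. Let $Z'\subseteq Z$ be the subgroup generated by the elements $V^i([a]s(x))$ with $a\in\cD_{e+i}$, $x\in A$ and $0\leq i<n$. It is a $B$-submodule, since
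\[
s(y)V^i([a]s(x))=V^i\bigl([a]s(\phi^i(y)x)\bigr).
\]
Comparing graded pieces, we see that $Z/Z'$ is supported in codimension at least two. As $B$ is Cohen--Macaulay,
\[
\Hom_B(Z/Z',\cB/B)\simeq\Ext^1_B(Z/Z',B)=0.
\]
Thus $Z$ maps into $B$ if and only if $Z'$ does. By Lemma~\ref{lem:test} with $B_0=B$, this is \cond{E4}.

Finally, put $g':=U^e(c^qg)$. By \eqref{eq:frob}, the left-hand side of \eqref{eq:want} is $\lambda(g')(\alpha)$. The elements $V^i(s(x))$ generate $W_n(S)$ as a group. For $i=0$, the equality \eqref{eq:want} on these elements says that $U^{n-1}(g')=p^{n-1}f^{q-1}b$, which is \cond{E3} for $c^qg$. For $1\leq i\leq n-1$, it says that $p^iU^{n-1-i}(g')=0$, by Lemma~\ref{lem:test}. This is \cond{E1} for $c^qg$ with $r=n-i$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{B}]
We take $b=1$, and first show that
\begin{equation}\label{eq:ci}
\Hom_B(W_n(S),B)=\sum_{r=0}^{n-1}\lambda_r(f^{q-1}B).
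\end{equation}
The maps on the right kill $W_n(I)$, because $\varphi_r(W_n(I))\subseteq(f_1,\ldots,f_l)$ and $f_jf^{q-1}=0$ in $B$. Conversely, suppose that $w\colon W_n(S)\to B$ kills the image of $V^{r+1}$. On the $r$-th graded piece $F^r_*S$, it has the form $x\mapsto U^r(p^{n-1}f^{q-1}ax)$ for some $a\in B$, by Lemma~\ref{lem:B}. Then $w-\lambda_r(f^{q-1}a)$ kills the image of $V^r$, by \eqref{eq:value}. Descending induction on $r$ proves \eqref{eq:ci}.

By \eqref{eq:want}, \eqref{eq:ci} and \eqref{eq:frob}, the ring $S$ is $n$-quasi-$F^e$-split if and only if there are $y_0,\ldots,y_{n-1}\in J_1$ with $\sum_r\lambda_r(y_r)(\alpha)=p^{n-1}f^{q-1}\alpha_0$ for all $\alpha$. Put
\[
z_n:=0,\qquad z_i:=p^{n-1-i}y_i+U(z_{i+1})\quad(0\leq i<n).
\]
By \eqref{eq:value}, the map $\sum_r\lambda_r(y_r)$ sends $V^i(s(x))$ to $U^i(xp^iz_i)$. So the condition becomes
\[
z_i\in p^{n-i}B\quad(1\leq i<n),\qquad z_0=p^{n-1}f^{q-1}.
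\]
For an ideal $J\subseteq B$ and $0\leq k\leq n-2$, flatness over $\Z/p^n$ gives
\[
p^kJ\cap p^{k+1}B=p^{k+1}(J:_Bp).
\]
By descending induction on $i$, the values of $z_i$ that occur subject to $z_j\in p^{n-j}B$ for all $j>i$ form exactly the ideal $p^{n-1-i}J_{n-i}$. The condition is therefore $p^{n-1}f^{q-1}\in p^{n-1}J_n$, that is, $f^{q-1}\in J_n+pB$.
\end{proof}

\section{Fedder-type criterion for quasi-$F$-regularity}

In this section we are in case (N). The test ideal $\tau(S)$ is the smallest nonzero ideal that is stable under all $S$-linear maps $F^e_*S\to S$. It defines the locus where $S$ is not strongly $F$-regular (see \cite{ST12}). We fix $t$ as in Theorem~\ref{C}.

\begin{notation}
For an $\R$-divisor $G$, let $\tau_k(G)\subseteq M_k(G)$ be the submodule of those $w$ such that, for every nonzero $d\in S$, there is $\epsilon>0$ with
\[
w\in C^eM_k\bigl(p^e(G+\epsilon\Div d)\bigr)\quad\text{for all }e\geq1.
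\]
\end{notation}

The modules on the right decrease with $e$, so it suffices to check infinitely many $e$. The module $\tau_k(G)$ increases with $k$ and decreases with $G$. By \eqref{eq:twist},
\begin{equation}\label{eq:tau}
[x]\tau_k(G)=\tau_k(G+\Div x),\qquad C\tau_k(pG)\subseteq\tau_k(G).
\end{equation}
Every effective divisor is bounded by a principal one. So, by \eqref{eq:def}, the pair $(X,\Delta)$ is $n$-quasi-$F$-regular if and only if $b\in\tau_n(D)$.

The first two lemmas concern $G=0$ and follow the method of \cite{KTT24}.

\begin{lemma}\label{lem:sfr}
Let $x,d\in S$ be nonzero, and assume that $S[1/x]$ is strongly $F$-regular. For $e\gg0$, the inclusion $C^e([d]M_k)\subseteq M_k$ becomes an equality after inverting $[x]$.
\end{lemma}

\begin{proof}
We invert $[x]$ throughout. The case $k=1$ follows by dualizing a splitting of $1\mapsto F^e_*d$. Strongly $F$-regular rings are Cohen--Macaulay, so $P$ maps $C^e([d]M_{k+1})$ onto $C^e([d^p]M_k)$. Since $\Ker P=M_1$, the assertion follows by induction on $k$.
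\end{proof}

\begin{lemma}\label{lem:t}
\leavevmode
\begin{enumerate}
\item $[t^7]M_k\subseteq\tau_k(0)$ for all $k\geq1$.
\item For every $i\geq0$ there is $w_i\in\tau_{i+1}(0)$ with $p^iw_i=t^{11}b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d\in S$ be nonzero. By the minimality of $\tau(S)$, multiplication by $t$ is a finite sum of composites
\[
S\xrightarrow{F^e}F^e_*S\xrightarrow{\ d\ }F^e_*S\to S\qquad(e\geq1).
\]
Dualizing gives $tM_1\subseteq CM_1$. Choosing $d$ to annihilate the torsion module $\Ext^{l+2}_A(S,A)$, we see that $t$ annihilates it as well. By Lemma~\ref{lem:CP}(2), we have
\begin{equation}\label{eq:t}
tM_1\subseteq CM_1,\qquad[t^p]M_k\subseteq PM_{k+1}.
\end{equation}

(1) We show that $[t^3]M_k\subseteq CM_k$ by induction on $k$. The case $k=1$ follows from \eqref{eq:t}. For $w\in M_{k+1}$, since $2p\geq4$,
\[
P([t^2]w)=[t^{2p}]Pw\in[t]CM_k=C([t^p]M_k)\subseteq PCM_{k+1}.
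\]
Hence $[t^2]w\in CM_{k+1}+M_1$, and so $[t^3]w\in CM_{k+1}$.

It follows that $[t^6]M_k\subseteq C([t^{3p}]M_k)\subseteq C([t^6]M_k)$. Iterating and multiplying by $[t]$, we get
\[
Y:=[t^7]M_k\subseteq C^e([t^{p^e}]M_k)\qquad\text{for all }e\geq1.
\]
Let $d\neq0$. By Lemma~\ref{lem:sfr}, there are $m$ and $e_1$ with $[t^m]M_k\subseteq C^{e_1}([d]Y)$. Taking $p^e\geq m$ above, we obtain $Y\subseteq C^{e_2}([d]Y)$ with $e_2:=e+e_1$. Iterating this inclusion gives
\[
Y\subseteq C^{je_2}\bigl([d^{\,p^{(j-1)e_2}}]M_k\bigr)\qquad\text{for all }j\geq1.
\]
So $\epsilon=p^{-e_2}$ works in the definition of $\tau_k(0)$.

(2) By \eqref{eq:t} and induction, $t^{p+p^2+\cdots+p^i}M_1\subseteq P^iM_{i+1}$, and this exponent is at most $2p^i$. Moreover, $t^2M_1\subseteq C(t^pM_1)\subseteq C(t^2M_1)$, so $t^2M_1\subseteq C^iM_1$. Therefore
\[
t^4M_1\subseteq t^2C^iM_1=C^i(t^{2p^i}M_1)\subseteq C^iP^iM_{i+1}=p^iM_{i+1}.
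\]
Multiply by $[t^7]$ and apply (1).
\end{proof}

If $D$ is not $\Q$-Cartier, the divisors $p^eD$ lie in infinitely many divisor classes, and the last map in \eqref{eq:symbol} need not be surjective. The next proposition overcomes this by an explicit lifting formula that is uniform in $e$.

\begin{proposition}\label{prop:testelement}
We have $[t^{12n}]M_n(p^eD)\subseteq\tau_n(p^eD)$ for all $n,e\geq1$.
\end{proposition}

\begin{proof}
Put $G:=p^eD$. It suffices to prove that, for $0\leq i<n$,
\[
[t^{12}]M_{i+1}(G)\subseteq\tau_{i+1}(G)+M_i(G).
\]
Let $v\in M_{i+1}(G)$ and write $P^iv=yb$. By \eqref{eq:symbol} we may assume that $y\neq0$, and then
\[
\Div y\geq\lfloor p^iG\rfloor-K_X\geq p^iG-\lceil\Delta\rceil-K_X\geq p^iG-\Div t.
\]
Thus $x:=t^{12p^i-11}y$ satisfies $\Div x\geq p^iG$. With $w_i$ as in Lemma~\ref{lem:t}, the element $v':=C^i([x]w_i)$ lies in $\tau_{i+1}(G)$ by \eqref{eq:tau}. Moreover,
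\[
P^iv'=p^i[x]w_i=xt^{11}b=t^{12p^i}yb=P^i([t^{12}]v).
\]
By \eqref{eq:symbol}, we conclude that $[t^{12}]v-v'\in M_i(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
By Theorem~\ref{thm:fedder}, we must show that $b\in\tau_n(D)$ if and only if $b\in C^e([c]M_n(p^eD))$ for some $e$. If $b\in\tau_n(D)$, apply the definition with $d=c$ and take $e$ with $\epsilon p^e\geq1$. Conversely, Proposition~\ref{prop:testelement} and \eqref{eq:tau} give
\[
C^e([c]M_n(p^eD))\subseteq C^e\tau_n(p^eD)\subseteq\tau_n(D).\qedhere
\]
\end{proof}

\begin{remark}
The exponent $12n$ has not been optimized. If $S$ is Gorenstein and $\Delta=0$, it can be replaced by $4$: use \cite[Lemma~2.4]{Yos25} in place of Proposition~\ref{prop:testelement}.
\end{remark}

\section{Quasi-$F^e$-split heights}

In this section $S$ is Gorenstein, with maximal ideal $\m$. Then $M_1=Sb$ and $PM_{k+1}=M_k$. The ring $S$ is $n$-quasi-$F^e$-split if and only if $M_1\subseteq C^eM_n$.

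\subsection{A uniform bound}

\begin{lemma}\label{lem:shift}
Let $Y_1\subseteq Y_2\subseteq\cdots$ be $C$-stable subgroups of $M$ with $PY_{k+1}=Y_k$, and let $h\geq1$.
\begin{enumerate}
\item If $M_1\subseteq Y_h$, then $M_k\subseteq Y_{h+k-1}$ for all $k\geq1$.
\item If $CM_1\subseteq Y_h$, then $C^kM_k\subseteq Y_{h+k-1}$ for all $k\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) we have $P^{k-1}M_k\subseteq P^{k-1}Y_{h+k-1}$, so $M_k\subseteq Y_{h+k-1}+M_{k-1}$. In (2) the same argument gives $CM_k\subseteq Y_{h+k-1}+M_{k-1}$, and hence $C^kM_k\subseteq Y_{h+k-1}+C^{k-1}M_{k-1}$. Both assertions follow by induction on $k$.
\end{proof}

Suppose that $h:=\sht(S)$ is finite. Part (1) with $Y_k=CM_k$ gives $M_k\subseteq CM_{h+k-1}$. So $C$ is surjective on $M$, and we recover the linear bound of \cite{KTT24}:
\begin{equation}\label{eq:linear}
\sht^e(S)\leq e(h-1)+1.
\end{equation}

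\begin{proposition}\label{prop:key}
If $h=\sht(S)<\infty$, then $CM_1\subseteq C^eM_h$ for every $e\geq1$.
\end{proposition}

\begin{proof}
Put $J:=CM_1$, and let $x\in S$ satisfy $xb\in J$, so that $xM_1\subseteq J$. We claim that, for all $k\geq1$,
\begin{equation}\label{eq:key}
[x]M_k\subseteq CM_k+M_1,\qquad[x^p]M_k\subseteq C([x^p]M_k)+J.
\end{equation}
Multiplying the first inclusion by $[x^{p-1}]$ gives the second, and the first is trivial for $k=1$. If the second holds for $k$, then for $w\in M_{k+1}$ we have
\[
P([x]w)=[x^p]Pw\in CM_k=PCM_{k+1}.
\]
This gives the first inclusion for $k+1$ and proves the claim.

Since $CJ\subseteq J$, iterating the second inclusion in \eqref{eq:key} gives $[x^p]M_h\subseteq C^eM_h+J$. As $b\in CM_h$, we obtain
\[
xb\in C([x^p]M_h)\subseteq C^eM_h+CJ.
\]
Thus $J\subseteq C^eM_h+CJ$. Iterating once more, we get $J\subseteq C^eM_h+C^eJ=C^eM_h$.
\end{proof}

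\begin{theorem}\label{thm:uniform}
If $S$ is $n$-quasi-$F^n$-split, then $\sht^e(S)\leq n+\sht(S)-1$ for all $e\geq1$.
\end{theorem}

\begin{proof}
We have $h:=\sht(S)\leq n$. By Proposition~\ref{prop:key}, Lemma~\ref{lem:shift}(2) applies to $Y_k=C^eM_k$. Hence $M_1\subseteq C^nM_n\subseteq C^eM_{h+n-1}$.
\end{proof}

\begin{remark}\label{rem:graded}
Theorem~\ref{thm:uniform} also holds if $S$ is normal and $S(iK_X)$ is Cohen--Macaulay for all $i\geq1$, for instance for normal surfaces. Replace $M_k$ by $\bigoplus_{i\geq1}M_k(iK_X)$, with $b$ in degree one. The operator $P$ multiplies degrees by $p$ and is surjective onto the components of degree divisible by $p$, and $C$ is defined on these components. If $xb=Cw$, then $x\cdot yb=C(y^pw)$, so we still have $xM_1\subseteq CM_1$. Every element lifted through $P^i$ in the three proofs above has degree divisible by $p^i$. These proofs therefore apply to homogeneous elements without change.
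\end{remark}

\subsection{Eventual linearity}
As in the slope filtration of a Dieudonn\'e module, we remove the part of slope zero and then divide the operator by $P$. To repeat this step, we work in a slightly more general setting.

\begin{definition}
A \emph{tower} is a $W(S)$-module $L$ with commuting surjective additive endomorphisms $P$ and $\Psi$ such that
\begin{enumerate}
\item $P(\alpha w)=F(\alpha)Pw$ and $\alpha\Psi w=\Psi(F^d(\alpha)w)$ for a fixed $d\geq1$;
\item $L$ is the union of the modules $L_k:=\Ker(P^k)$, each $L_k$ is a finite $W_k(S)$-module, and $L_1$ is nonzero and cyclic.
\end{enumerate}
We put $h_e(L):=\min\{k\mid L_1\subseteq\Psi^eL_k\}$. It is finite and nondecreasing in $e$.
\end{definition}

If $\sht(S)<\infty$, then $M$ is a tower with $\Psi=C$, and $h_e(M)=\sht^e(S)$.

We use the following theorem of Gabber (\cite[Lemma~13.1]{Gab04}, \cite[Proposition~2.14]{BB11}). If $Z$ is a finite $S$-module and $\Psi\colon F^d_*Z\to Z$ is $S$-linear, then the chain $\Psi^eZ$ stabilizes.

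\begin{lemma}\label{lem:stable}
Let $L$ be a tower. For every $\Psi$-stable submodule $Z\subseteq L_k$, the chain $\Psi^eZ$ stabilizes.
\end{lemma}

\begin{proof}
We use induction on $k$. The image of $Z$ in $L_k/L_{k-1}\simeq F^{k-1}_*L_1$ is a finite $S$-module. By Gabber's theorem, after replacing $Z$ by some $\Psi^eZ$, we have $Z=\Psi Z+Z'$ with $Z':=Z\cap L_{k-1}$. For $e\gg0$, the induction hypothesis gives $\Psi^eZ'=\Psi^{e+1}Z'$. Hence $\Psi^eZ=\Psi^{e+1}Z$.
\end{proof}

Theorem~\ref{E} is the case $L=M$ of the next statement.

\begin{theorem}
For every tower $L$, there are integers $0\leq\mu<h_1(L)$ and $\nu\geq1$ such that $h_e(L)=\mu e+\nu$ for all $e\gg0$.
\end{theorem}

\begin{proof}
We use induction on $h_1(L)$. Let $\sigma_k$ be the stable value of $\Psi^eL_k$. Then $\sigma_k\subseteq\sigma_{k+1}$ and $P\sigma_{k+1}=\sigma_k$. Put $L':=\bigcup_k\sigma_k$ and $\overline L:=L/L'$. Since $PL'=L'$, the kernel $\overline L_k$ of $P^k$ on $\overline L$ is the image of $L_k$.

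As $L'\cap L_1$ is finitely generated, it lies in $\sigma_{m+1}$ for some $m\geq1$. Applying $P$ and using induction on $k$, we get
\begin{equation}\label{eq:Lprime}
L'\cap L_k\subseteq\sigma_{m+k}\qquad(k\geq1).
\end{equation}
If $\overline L=0$, then $h_e(L)\leq m+1$ for all $e$. The sequence is then eventually constant, and we are done. So assume that $\overline L\neq0$.

\begin{claim}
We have $\Psi\overline L_1=0$.
\end{claim}

\begin{proof}
Write $\overline L_1\simeq S/\mathfrak a$. If $y\in\mathfrak a$, then $[y^2]$ kills every $\overline L_k$. Indeed, by induction on $k$ we have $P([y]w)=[y^p]Pw=0$ for $w\in\overline L_k$, so $[y]w\in\overline L_1$. If $x\in\sqrt{\mathfrak a}$, it follows that, for $e\gg0$,
\[
[x]\overline L=[x]\Psi^e\overline L=\Psi^e([x^{p^{de}}]\overline L)=0.
\]
Thus $S/\mathfrak a$ is reduced.

Since $\sigma_1\subseteq L'$, the operator $\Psi$ is nilpotent on $S/\mathfrak a$. At a minimal prime with residue field $K$, it induces a $K$-linear map $F^d_*K\to K$. This map is not surjective, so it is zero. As $S/\mathfrak a$ embeds in the product of these fields, the claim follows.
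\end{proof}

By the claim, $\Psi=\overline\Psi P$ on $\overline L$ for a unique additive map $\overline\Psi$. Since $P$ is surjective, $(\overline L,P,\overline\Psi)$ is a tower, with $d+1$ in place of $d$. Moreover, $\Psi^e\overline L_k=\overline\Psi^e\,\overline L_{k-e}$ for $k>e$, and $\Psi^e\overline L_k=0$ for $k\leq e$. Hence
\[
h_e(L)\geq e+h_e(\overline L),
\]
and in particular $h_1(\overline L)<h_1(L)$. By the induction hypothesis, it remains to prove that equality holds for $e\gg0$.

Take $e\geq m$ with $\Psi^eL_m=\sigma_m$, and put $n:=e+h_e(\overline L)>m$. Let $v\in L_1$. Since $\overline L_1\subseteq\Psi^e\overline L_n$, we can write $v=\Psi^ew+v'$ with $w\in L_n$ and $v'\in L'$. As $P^{n-m}v=0$, we have
\[
P^{n-m}v'=-\Psi^eP^{n-m}w\in\Psi^eL_m=\sigma_m=P^{n-m}\sigma_n.
\]
So $v'\in\sigma_n+(L'\cap L_{n-m})=\sigma_n$, by \eqref{eq:Lprime}. Since $\sigma_n\subseteq\Psi^eL_n$, we get $v\in\Psi^eL_n$. Therefore $h_e(L)\leq n$.
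\end{proof}

\subsection{Comparison with the quasi-$F$-regular height}

\begin{proof}[Proof of Corollary~\ref{F}]
By definition $\sht^\infty\leq\sht^{\mathrm{reg}}$, and (2) is equivalent to (3) by Theorem~\ref{thm:uniform}. So we may assume that $m:=\sht^\infty(S)<\infty$.

Put $\tau_k:=\tau_k(0)$ and fix $0\neq t\in\tau(S)$. For every nonzero multiple $c$ of $t^7$, we have
\[
\tau_k=C^e([c]M_k)\qquad(e\gg0).
\]
Here $\supseteq$ follows from Lemma~\ref{lem:t}(1) and \eqref{eq:tau}, and $\subseteq$ follows from the definition of $\tau_k$ applied to finitely many generators. Consequently $C\tau_k=\tau_k$ and $P\tau_{k+1}=\tau_k$. By Lemma~\ref{lem:sfr}, the module $M_k/\tau_k$ has finite length.

Let $\sigma$ be the stable value of $C^eM_m$. It contains $M_1$ and $\tau_m$. The module $Z:=\sigma/\tau_m$ has finite length, and $CZ=Z$. For $x\in\m$ and $e\gg0$, we get $[x]Z=C^e([x^{p^e}]Z)=0$. Since $S$ is not $F$-pure, it follows that
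\[
CM_1\subseteq\m M_1\subseteq\tau_m.
\]
Lemma~\ref{lem:shift}(2) now gives $M_1\subseteq C^mM_m\subseteq\tau_{2m-1}$. So $S$ is quasi-$F$-regular.

If the residue field is perfect, then $F_*Z$ and $Z$ have the same length, so the surjection $C\colon F_*Z\to Z$ is injective. The inclusion $CM_1\subseteq\tau_m$ then gives $M_1\subseteq\tau_m$, that is, $\sht^{\mathrm{reg}}(S)\leq m$.
\end{proof}

\section{Optimality of the uniform bound}

In this section $A$ is a power series ring over $\Z_p$, the ideal $\m$ is generated by the variables, and $\phi$ raises each variable to the $p$-th power. With respect to the monomial basis of $\phi_*A$, we take $u$ dual to the $(p-1)$-th power of the product of the variables. For monomial computations it is convenient to use the hypersurface criterion in its original form.

\begin{theorem}[{\cite[Theorem~A]{Yos25}}]\label{thm:yos}
Let $p,f$ be a regular sequence in $A$, and put $m:=e+n-1$. The ring $R/fR$ is $n$-quasi-$F^e$-split if and only if there is $g=\sum_{r=0}^{n-1}p^rg_r\in A$ with
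\begin{gather*}
u^{e+r-1}(g)\in(p^r)\quad(1\leq r<n),\qquad u^r(g_r)\in(f^{p^{m-r}-1},p^n)\quad(0\leq r<n),\\
u^m(g)\notin(\m,p^n).
\end{gather*}
\end{theorem}

If such a $g$ exists, then one of the terms $p^ru^{m-r}(u^r(g_r))$ lies outside $(\m,p^n)$. Hence, when $\sht^e(R/fR)$ is finite, there is an integer $1\leq n'\leq\sht^e(R/fR)$ with
\begin{equation}\label{eq:necessary}
f^{p^{m'}-1}\notin(\m^{[p^{m'}]},p^{n'}),\qquad m':=e+n'-1.
\end{equation}

\begin{notation}\label{not:example}
Fix $n\geq2$ and $e_0\geq1$. Let $w_0\leq\cdots\leq w_r$ be the list in which $1$ occurs $2p-1$ times, each of $p,\ldots,p^{n-2}$ occurs $2p-2$ times, and $p^{n-1}$ occurs $p-2$ times. Then
\[
r+1=(2n-1)(p-1)\geq3,\qquad w_0+\cdots+w_r=p^n-1.
\]
For $1\leq i\leq r$, put $T_i:=\{i-1\}$ if $w_i=w_{i-1}$, and $T_i:=\{i-p,\ldots,i-1\}$ otherwise. In both cases $w_i=\sum_{j\in T_i}w_j$.

Put $N:=r+e_0-1$. Define linear forms $\ell_0,\ldots,\ell_N$ in $k=(k_0,\ldots,k_N)$ by
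\[
\ell_i(k):=
\begin{cases}
w_rk_0-k_r&(i=0),\\
k_i-\sum_{j\in T_i}k_j&(1\leq i\leq r),\\
p\,\frac{p^n-1}{p-1}\,k_{r+1}-(k_0+\cdots+k_r)&(i=r+1),\\
pk_i-k_{i-1}&(i\geq r+2).
\end{cases}
\]
The coefficient $\ell_{ij}$ of $k_j$ in $\ell_i$ is an integer and is at least $-1$. We set
\[
f:=\sum_{j=0}^Ny_j\prod_{i=0}^Nx_i^{1+\ell_{ij}},\qquad S:=\F_p[[x_0,\ldots,x_N,y_0,\ldots,y_N]]/(f).
\]
\end{notation}

\begin{theorem}\label{thm:example}
The ring $S$ of Notation~\ref{not:example} is normal.
\begin{enumerate}
\item If $e_0\geq n$, then $\sht^e(S)=n$ for $e\leq e_0$, and $\sht^e(S)=2n-1$ for $e>e_0$.
\item If $e_0=1$, then $\sht^e(S)=(n-1)e+1$ for all $e$.
\end{enumerate}
\end{theorem}

\begin{proof}
Define a vector $k^*$ with positive entries by
\[
k_i^*:=p^{e_0-1}w_i\quad(0\leq i\leq r),\qquad k^*_{r+j}:=(p-1)p^{e_0-1-j}\quad(1\leq j<e_0).
\]
Its entries add up to $p^{n+e_0-1}-1$, and every $\ell_i$ vanishes at $k^*$.

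We first prove normality. A singular prime contains all the monomials $\partial f/\partial y_j$. No $x_i$ divides all of them, because each $\ell_i$ has a coefficient $-1$. So a singular point of codimension at most one in $\Spec S$ is defined by $(x_i,x_{i'})$ for some $i\neq i'$. The form $\ell_i+\ell_{i'}$ is nonzero and vanishes at $k^*$, so it has a negative coefficient. Hence $f\notin(x_i,x_{i'})^2$, and this point is regular. By Serre's criterion, $S$ is normal.

The terms of $f^{p^m-1}$ are indexed by the vectors $k\in\Z_{\geq0}^{N+1}$ with sum $p^m-1$. The term of $k$ is
\[
\binom{p^m-1}{k_0,\ldots,k_N}\prod_jy_j^{k_j}\prod_ix_i^{p^m-1+\ell_i(k)}.
\]
Its monomial lies outside $\m^{[p^m]}$ if and only if $\ell_i(k)\leq0$ for all $i$. We call such a vector \emph{admissible}. By Legendre's formula, the $p$-adic valuation of the coefficient is
\[
v(k)=\sum_{i\geq1}\gamma_i(k),\qquad\gamma_i(k):=\Bigl\lfloor\sum_j\{k_j/p^i\}\Bigr\rfloor,
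\]
where $\{\,\cdot\,\}$ denotes the fractional part.

\begin{claim}\label{claim:carry}
Let $k$ be admissible with sum $p^m-1$, where $m\geq1$.
\begin{enumerate}
\item[(a)] If the digit of $p^d$ in the base $p$ expansion of $k_0$ is nonzero, then $\gamma_i(k)\geq1$ for $d<i<d+n$.
\item[(b)] We have $v(k)\geq n-1$. If $m\geq n+e_0$, then $v(k)\geq2n-2$.
\end{enumerate}
\end{claim}

\begin{proof}
The inequalities $\ell_1,\ldots,\ell_r\leq0$ give $k_i\leq w_ik_0$ for $i\leq r$, and $\ell_0\leq0$ forces equality for $i=r$. Since $i-1\in T_i$, equality holds for all $i\leq r$. The remaining inequalities give $k_{r+j}\leq(p-1)p^{-j}k_0$. Summing the entries of $k$, we find
\begin{equation}\label{eq:k0}
(p^n-1)k_0\leq p^m-1\leq(p^n-p^{1-e_0})k_0.
\end{equation}

(a) Put $\theta:=\{k_0/p^i\}$, so that $\theta\geq p^{1-n}$. Suppose that $\gamma_i(k)=0$. Then $\sum_{j\leq r}\{w_j\theta\}<1$. The relations $w_j=\sum_{j'\in T_j}w_{j'}$ show by induction on $j$ that $\{w_j\theta\}=w_j\theta$. Hence $(p^n-1)\theta<1$, a contradiction.

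(b) By \eqref{eq:k0}, we have $m\geq n$ and $k_0=p^{m-n}+\kappa$ with $0\leq(p^n-1)\kappa<p^{m-n}$. Part (a) with $d=m-n$ gives $v(k)\geq n-1$. If $m\geq n+e_0$, the second inequality in \eqref{eq:k0} excludes $\kappa=0$. A nonzero digit of $\kappa$ has position $d$ with $d+n-1<m-n$, so (a) provides $n-1$ further indices $i$ with $\gamma_i(k)\geq1$.
\end{proof}

By \eqref{eq:necessary}, if $\sht^e(S)$ is finite, there are $n'\leq\sht^e(S)$ and an admissible $k$ with sum $p^{e+n'-1}-1$ such that $v(k)\leq n'-1$. Claim~\ref{claim:carry}(b) gives $n'\geq n$. If $e>e_0$, then $e+n'-1\geq n+e_0$, and so $n'\geq2n-1$. Thus $\sht^e(S)\geq n$ for all $e$, and $\sht^e(S)\geq2n-1$ for $e>e_0$.

Next we show that $\sht^{e_0}(S)\leq n$. Put $m:=n+e_0-1$, and apply Theorem~\ref{thm:yos} with
\[
g=g_0:=f^{p^m-1}\prod_jy_j^{p^m-1-k_j^*}.
\]
The exponents of the $y_j$ show that the term of a vector $k$ contributes to $u^i(g)$ only if $k\equiv k^*\pmod{p^i}$. In that case $\gamma_{i'}(k)=\gamma_{i'}(k^*)$ for all $i'\leq i$. By Claim~\ref{claim:carry}(a), we have $\gamma_{i'}(k^*)\geq1$ for $e_0\leq i'<m$. Hence $u^{e_0+j-1}(g)\in(p^j)$ for $1\leq j<n$.

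Only $k=k^*$ contributes to $u^m(g)$, which therefore equals the multinomial coefficient of $k^*$. The base $p$ digits of the entries of $k^*$ add up to $(2n+e_0-2)(p-1)$, so Legendre's formula gives
\[
v(k^*)=(2n+e_0-2)-m=n-1.
\]
Thus $u^m(g)\notin(\m,p^n)$, and $S$ is $n$-quasi-$F^{e_0}$-split.

If $e_0\geq n$, Theorem~\ref{thm:uniform} now gives $\sht^\infty(S)\leq2n-1$, which completes the proof of (1).

Finally, let $e_0=1$, and take $n'$ and $k$ as above. By \eqref{eq:k0}, we have $e+n'-1=jn$ and $k_0=1+p^n+\cdots+p^{(j-1)n}$ for some $j$. Claim~\ref{claim:carry}(a) gives
\[
j(n-1)\leq v(k)\leq n'-1=jn-e.
\]
So $j\geq e$ and $n'\geq(n-1)e+1$. Together with \eqref{eq:linear}, this proves (2).
\end{proof}

Part (1) is Theorem~\ref{D}(2). Part (2) shows that every positive integer occurs as the slope $\mu$ in Theorem~\ref{E}, in every characteristic.

\end{document}
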